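\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\lip}{{\rm lip}}
\newcommand{\Int}{{\rm int}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\cut}{{\rm cut}}
\newcommand{\dive}{{\rm div}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\MCP}{{\sf MCP}}
\renewcommand{\d}{{\rm d}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Topological regularity of isoperimetric sets\\ and of their components in length PI spaces}
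\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in every length PI space, with no deformation assumption, each indecomposable component of a volume-constrained minimizer of the perimeter has an open essential exterior and satisfies a density estimate with a universal constant. The same holds for the components of the complement. Hence topological regularity can fail only where infinitely many components accumulate, and we prove that their diameters must then decay geometrically. We deduce full regularity whenever enlarging a set with an interior point is strictly cheaper than creating a new bubble, a condition that is optimal up to a multiplicative constant. This applies to all $\CD(K,N)$ spaces, branching or not, and to all complete sub-Riemannian manifolds.
\end{abstract}

\noindent\textbf{MSC(2020).} Primary: 49Q20, 53C23. Secondary: 30L99, 53C17.\\
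\textbf{Keywords.} Isoperimetric set, PI space, indecomposable set, deformation property.

\section{Introduction}

Let $(\X,\sfd,\mm)$ be a length PI space, that is, a complete length space with a uniformly locally doubling measure and a weak local $(1,1)$-Poincar\'e inequality. A set of finite positive measure is \emph{isoperimetric} if it has the least perimeter among the sets of that measure. It is a \emph{volume-constrained minimizer}, meaning that no bounded volume-preserving variation decreases its perimeter. The basic regularity problem for a minimizer $E$ is whether the sets $E^{(1)}$ and $E^{(0)}$ of its points of density one and zero are open.

The answer is positive in the Euclidean space \cite{GMT}, in noncollapsed ${\sf RCD}(K,N)$ spaces \cite{APP}, and for isoperimetric sets in Carnot groups, in a class of contact manifolds and in sub-Finsler nilpotent groups \cite{LR,GR,Poz}. Quasiminimal sets in PI spaces are treated in \cite{KKLS}. Antonelli, Pasqualetto, Pozzetta and Violo \cite[Theorem 1.1]{APPV} proved regularity in length PI spaces with the \emph{deformation property}. This asks that for every set $F$ of locally finite perimeter and every $x\in\X$ there are $R,C>0$ with
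\begin{equation}\label{eq:DP}
P(F\cup B_r(y),B_{2R}(x))\le P(F,B_{2R}(x))+C\,\frac{\mm(B_r(y)\setminus F)}{r}\qquad\text{for }y\in B_R(x),\ 0<r<R.
\end{equation}
They asked whether this hypothesis can be dropped. Pasqualetto and Rajala \cite{PR} showed that it cannot: on a suitably weighted flat torus, the complement of a dense union of discs is isoperimetric. They also verified \eqref{eq:DP} on essentially non-branching $\MCP(K,N)$ spaces.

\medskip
Our aim is to determine what remains true in an arbitrary length PI space. It turns out that the accumulation of tiny detached bubbles, as in \cite{PR}, is the only possible failure. Every set of locally finite perimeter splits into at most countably many indecomposable \emph{components}, whose perimeters add up (Section \ref{s:comp}). We always represent a component $A$ by $A^{(1)}$. Our main result is the following.

\begin{theorem}[Topological regularity of the components]\label{thm:main}
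Let $(\X,\sfd,\mm)$ be a length PI space and let $R>0$. There exist $\theta,q\in(0,1)$, depending only on $R$ and on the doubling and Poincar\'e constants, such that the following hold for every volume-constrained minimizer $E$.
\begin{itemize}
\item[\rm i)] For every component $A$ of $E$, the set $A^{(0)}=\X\setminus\bar A$ is open and
\begin{equation}\label{eq:dens}
\mm(A\cap B_r(x))\ge\theta\,\mm(B_r(x))\qquad\text{for all }x\in\bar A,\quad 0<r\le\min\{R,\diam(A)\}.
\end{equation}
\item[\rm ii)] If $x\in E^{(0)}\setminus\Int(E^{(0)})$, then every neighbourhood of $x$ contains infinitely many components of $E$.
\item[\rm iii)] If infinitely many components of $E$ meet a given bounded set, then they can be listed as $A_1,A_2,\dots$ so that $\diam(A_j)\le q^j$ for all large $j$.
\end{itemize}
\end{theorem}

The theorem also applies to the minimizer $\X\setminus E$. Thus $E^{(1)}$ and $E^{(0)}$ are open, in any length PI space, whenever $E$ and $\X\setminus E$ have locally finitely many components.

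Theorem \ref{thm:main} allows us to replace \eqref{eq:DP} with a much weaker condition. Let $F$ be a set of locally finite perimeter and $B$ an open ball. We call $(F,B)$ \emph{admissible} if $B\cap\Int(F^{(1)})\neq\varnothing$ and $\mm(B\setminus F)>0$. For $\Omega\subseteq\X$ and $\eps>0$ we set
\begin{align*}
\kappa_{F,B}(\eps)&\coloneqq\inf\big\{P(F\cup D,\bar B)-P(F,\bar B)\;:\;D\subseteq B\setminus F,\ \mm(D)=\eps\big\},\\
I_\Omega(\eps)&\coloneqq\inf\big\{P(A)\;:\;A\subseteq\Omega,\ \mm(A)=\eps\big\}.
\end{align*}

\begin{definition}[Weak deformation property]\label{def:WD}
The space has the \emph{weak deformation property} if, for every admissible pair $(F,B)$ and every bounded set $\Omega$,
\begin{equation}\label{eq:WD}
\kappa_{F,B}(\eps)<I_\Omega(\eps)\qquad\text{for all sufficiently small }\eps>0.
\end{equation}
The property is \emph{global} if \eqref{eq:WD} holds with $\Omega=\X$.
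\end{definition}

This condition follows from \eqref{eq:DP}; see Lemma \ref{lem:linear}. It concerns only sets that already have an interior point, it allows perturbations of any shape, and it requires neither a linear bound nor any uniformity across scales.

\begin{theorem}[Topological regularity of volume-constrained minimizers]\label{thm:WD}
Let $E$ be a volume-constrained minimizer in a length PI space with the weak deformation property. Then every bounded set meets only finitely many components of $E$ and of $\X\setminus E$. The sets $E^{(1)}$ and $E^{(0)}$ are open, and the essential boundary $\partial^eE$ is the topological boundary of each of them.
\end{theorem}

Boundary density estimates follow, with constants independent of $E$ (Theorem \ref{thm:density}). The example of \cite{PR} shows that the geometric rate in Theorem \ref{thm:main} cannot be improved, and that Theorem \ref{thm:WD} fails if the right-hand side of \eqref{eq:WD} is multiplied by a large constant (Remark \ref{rmk:sharp}). The boundedness result \cite[Theorem 1.2]{APPV} extends in the same way.

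\begin{theorem}\label{thm:bdd}
Let $(\X,\sfd,\mm)$ be a length PI space with $\inf_{x\in\X}\mm(B_1(x))>0$, and let $E$ be a volume-constrained minimizer of finite measure. Then every component of $E$ is bounded. If the global weak deformation property holds, then $E$ has finitely many components and $E^{(1)}$ is bounded.
\end{theorem}

\begin{cor}\label{cor:ex}
Let $K\in\R$ and $N\in(1,\infty)$. The conclusions of Theorem \ref{thm:WD} hold in the following spaces.
\begin{itemize}
\item[\rm a)] All $\CD(K,N)$ spaces and, more generally, all length PI spaces satisfying $\MCP(K,N)$.
\item[\rm b)] All complete sub-Riemannian manifolds with a smooth positive measure, of any step and possibly of varying rank.
\item[\rm c)] All spaces $(\X,\sfd,g\mm)$, where $g$ is continuous with $0<\inf g\le\sup g<\infty$, and $(\X,\sfd,\mm)$ is as in {\rm a)} and satisfies $a^{-1}r^Q\le\mm(B_r(x))\le ar^Q$ for some $a,Q>1$ and all $x\in\X$, $r\le1$.
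\end{itemize}
If such a space is PI (a restriction only in case {\rm b)}) and the measures of its unit balls are bounded away from zero, then $E^{(1)}$ is bounded for every isoperimetric set $E$. On $\CD(0,N)$ spaces no assumption on unit balls is needed.
\end{cor}

Item a) removes the non-branching assumption of \cite{PR} for $\CD(K,N)$ spaces. Item b) cannot be reached through the measure contraction property, which may fail on sub-Riemannian manifolds; see for instance \cite{RZ}. Item c) is a metric counterpart of results of Cinti and Pratelli \cite{CP} for continuous densities on $\R^n$. Their $\eps-\eps^\beta$ property (see also \cite{PS}) is the model for \eqref{eq:WD}.

\medskip
Let us describe the proof of Theorem \ref{thm:main}. The arguments of \cite{GMT,APPV} remove one small piece of $E$ and restore its volume at a negligible cost. In a general PI space this cost may exceed the gain by a constant factor. We therefore remove \emph{many} pieces at once. If a set has small density in a ball and crosses all the spheres of an annulus, we cut from it $k$ pieces of comparable volume, with negligible cuts (Lemma \ref{lem:key}). We then place their total volume near one of them, using a construction available in every length PI space (Lemma \ref{lem:exact}). The ratio between cost and gain is a negative power of $k$, which beats any constant. Hence a minimizer of small density splits exactly along a sphere.

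For Theorem \ref{thm:WD} we do not look for an interior point of $E$. We deform instead a single component of $\X\setminus E$, which has exterior points by Theorem \ref{thm:main}.

\medskip
One case is left open. We do not know whether $\MCP(K,N)$ implies the $(1,1)$-Poincar\'e inequality on branching spaces; compare \cite[Question 1.6]{Raj}.

\begin{question}
Do the conclusions of Theorem \ref{thm:WD} hold in every $\MCP(K,N)$ space?
\end{question}

\section{Preliminaries}

Metric measure spaces are complete, separable and not reduced to a point. Their measures have full support and are finite on bounded sets. All sets are Borel, $B_r(x)$ is the open ball, and $\sfd_x\coloneqq\sfd(x,\cdot)$. We write $\lip(f)$ for the slope of $f$, and $|J|$ for the Lebesgue measure of $J\subseteq\R$.

\subsection{Sets of finite perimeter in metric measure spaces}

We follow \cite{Mir}. For $O$ open, $|{\bf D}f|(O)$ is the infimum of $\liminf_n\int_O\lip(f_n)\,\d\mm$ over locally Lipschitz $f_n\to f$ in $L^1_{\rm loc}(O)$. It is lower semicontinuous in $f$. If $P(E,\cdot)\coloneqq|{\bf D}\chi_E|$ is locally finite, it extends to a Borel measure, and we write $P(E)\coloneqq P(E,\X)$. The perimeter is local on open sets, is invariant under complementation, and satisfies
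\begin{equation}\label{eq:submod}
P(E\cup F,\cdot)+P(E\cap F,\cdot)\le P(E,\cdot)+P(F,\cdot).
\end{equation}
Let $O$ be bounded and open with $P(E,O)<\infty$, and let $f_n\colon O\to[0,1]$ be an optimal sequence for $P(E,O)$. By the portmanteau theorem, $\lip(f_n)\mm\to P(E,\cdot)$ in duality with $C_b(O)$. Testing with $\varphi f_n$ gives
\begin{equation}\label{eq:leib}
|{\bf D}(\varphi\chi_E)|(O)\le\int_O\varphi\,\d P(E,\cdot)+\int_{E\cap O}\lip(\varphi)\,\d\mm\qquad\text{for Lipschitz }\varphi\colon O\to[0,1].
\end{equation}

Set $v_{H,x}(t)\coloneqq\mm(H\cap B_t(x))$. We use \eqref{eq:leib} with piecewise linear functions of $\sfd_x$ whose transition layers shrink. First, this gives
\begin{equation}\label{eq:ball}
P(B_t(x))\le v_{\X,x}'(t)\qquad\text{whenever the derivative exists.}
\end{equation}
Next, let $U=\bigcup_{i=1}^k\{a_i<\sfd_x<b_i\}$, where the intervals $[a_i,b_i]$ are disjoint and $v_{H,x}$ is differentiable at their endpoints. Put
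\[
\cut(H,U)\coloneqq\sum_{i=1}^k\big(v_{H,x}'(a_i)+v_{H,x}'(b_i)\big).
\]
Placing the layers inside $U$, we get for every $A\subseteq H$ with finite perimeter in a bounded open set $O\supseteq\bar U$ that
\begin{equation}\label{eq:cut}
P(A\setminus U,O)\le P(A,O)-P(A,U)+\cut(H,U).
\end{equation}

\subsection{PI spaces}

We adopt \cite[Definition 2.4]{APPV}: in a \emph{PI space}, the doubling inequality and the weak $(1,1)$-Poincar\'e inequality for locally Lipschitz functions hold on all balls, with constants depending on an upper bound for the radius. From now on $(\X,\sfd,\mm)$ is a length PI space. It is proper and geodesic. We have $\mm(E\Delta E^{(1)})=0$ for every $E$, and we set $\partial^eE\coloneqq\X\setminus(E^{(0)}\cup E^{(1)})$.

Fix $R>0$. There are $\alpha>1$ and $C_0\ge1$, depending only on $R$ and on the PI constants, such that for $0<s\le t\le10R$, $B=B_t(x)$ and $E$ of locally finite perimeter,
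\begin{gather}
\mm(B_t(x))\le C_0(t/s)^\alpha\,\mm(B_s(x)),\label{eq:doub}\\
\min\{\mm(B\cap E),\mm(B\setminus E)\}^{1-1/\alpha}\,\mm(B)^{1/\alpha}\le C_0\,t\,P(E,B).\label{eq:iso}
\end{gather}
The second estimate is the relative isoperimetric inequality; see \cite[Remark 4.4]{Amb} and \cite[Theorem 2.7]{APPV}. A constant is \emph{structural} if it depends only on $\alpha$ and $C_0$. In Sections 2 and 3, the letters $c,C$ denote positive structural constants, and subscripts such as $\tau$ or $\Omega$ record further dependence. We shall use the consequences
\begin{gather}
\mm(B_s(y))\ge c\,(s/r)^\alpha\,\mm(B_r(x))\qquad\text{if }\sfd(x,y)\le r,\quad s\le r\le5R,\label{eq:doub2}\\
\min\{\mm(B\cap E),\mm(B\setminus E)\}\le C_0\,t\,P(E,B).\label{eq:iso2}
\end{gather}
Also, for $h\le R$, balls of radius $2h$ with $h$-separated centres have overlap at most $C$.

Suppose that $\inf_{x\in\Omega}\mm(B_R(x))>0$, as is the case for bounded $\Omega$. Summing \eqref{eq:iso} over the balls of radius $R$ centred at a maximal $R$-separated subset of $\Omega$, we obtain
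\begin{equation}\label{eq:small}
I_\Omega(\eps)\ge c_\Omega\,\eps^{1-1/\alpha}\qquad\text{for small }\eps>0.
\end{equation}

\begin{lemma}\label{lem:V}
Let $x\in\X$ and $V\coloneqq v_{\X,x}$. Then
\begin{align}
V(t)&\le(1-c)\,V(3t)&&\text{if }t\le R\text{ and }B_{3t}(x)\ne\X,\label{eq:rev}\\
V(t+h)-V(t)&\le C_\tau\,h\,P(B_t(x))&&\text{if }0<\tau\le1/2,\quad 0<h\le R,\quad t\ge\tau h.\label{eq:A1}
\end{align}
Moreover, points and spheres are $\mm$-null, and every $v_{H,x}$ is locally absolutely continuous on $[0,\infty)$.
\end{lemma}

\begin{proof}
For \eqref{eq:rev}, pick $y$ with $\sfd(x,y)=2t$ and apply \eqref{eq:doub2} to $B_t(y)\subseteq B_{3t}(x)\setminus B_t(x)$.

For \eqref{eq:A1}, let $\{y_j\}$ be a maximal $h$-separated subset of $B_{t+h}(x)\setminus B_t(x)$. Let $y_j'$ be the point at distance $t-\tau h$ from $x$ on a geodesic from $x$ to $y_j$. Then $B_{\tau h}(y_j')\subseteq B_t(x)\cap B_{2h}(y_j)$, so $B_t(x)$ fills at least a fraction $c\tau^\alpha$ of $B_{2h}(y_j)$. By \eqref{eq:iso2},
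\[
\mm(B_{2h}(y_j)\setminus B_t(x))\le C_\tau\,h\,P(B_t(x),B_{2h}(y_j)).
\]
Summing over $j$ proves \eqref{eq:A1}.

Finally, let $0<a<b$. By \eqref{eq:A1} and \eqref{eq:ball}, for small $h$ we have $V(t+h)-V(t)\le ChV'(t)$ for a.e.\ $t\in(a,b)$. Integrate, divide by $h$ and let $h\to0$. This gives $V(b+)-V(a+)\le C\int_a^bV'$. Since $V(0+)=0$ by \eqref{eq:rev}, the measure $(\sfd_x)_\#\mm$ is absolutely continuous. The remaining claims follow.
\end{proof}

The next lemma produces sets of exactly prescribed volume. Balls cannot serve this purpose, as they may have infinite perimeter \cite[Remark 3.6]{APPV}. Estimate \eqref{eq:A1} makes $V'$ a one-sided $A_1$ weight in the sense of \cite{Saw}, and we use the classical rising sun argument for such weights.

\begin{lemma}[Sets of prescribed volume]\label{lem:exact}
For every $\sigma\in(0,1]$ there is $\Gamma(\sigma)\ge1$, depending only on $\sigma,\alpha,C_0$, with the following property. Let $B=B_\rho(z)\ne\X$ with $\rho\le R$, let $\mm(G\cap B)\ge\sigma\mm(B)$, and let $0\le\eps\le\sigma\mm(B)/2$. Then there is $W\subseteq B$ such that
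\[
\mm(W\cap G)=\eps,\qquad P(W)\le\Gamma(\sigma)\,\frac{\mm(B)}{\rho}.
\]
\end{lemma}

\begin{proof}
Let $V\coloneqq v_{\X,z}$. By \eqref{eq:rev} there is $\tau=\tau(\sigma,\alpha,C_0)\in(0,1/2)$ with $V(2\tau\rho)\le\sigma V(\rho)/10$. Pick $t_0\in(\tau\rho,2\tau\rho)$ with $V'(t_0)\le V(\rho)/(\tau\rho)$. By \eqref{eq:A1} and \eqref{eq:ball},
\begin{equation}\label{eq:A1b}
V(t')-V(t)\le C_\tau(t'-t)V'(t)\qquad\text{if }t_0\le t<t'\le\rho\text{ and }V'(t)\text{ exists.}
\end{equation}
For $\lambda>0$ let $S_\lambda\coloneqq\{t\in(t_0,\rho):V'(t)>\lambda\}$, and consider the open set
\[
O_\lambda\coloneqq\big\{t\in(t_0,\rho):V(t')-V(t)>\lambda(t'-t)\text{ for some }t'\in(t,\rho]\big\}.
\]
Up to null sets, $S_\lambda\subseteq O_\lambda\subseteq S_{\lambda/C_\tau}$. If $\lambda\ge\lambda_0\coloneqq C_\tau V(\rho)/(\tau\rho)$, then each connected component $(a,b)$ of $O_\lambda$ satisfies $V(b)-V(a)\le\lambda(b-a)$. For $a>t_0$ this holds because $a\notin O_\lambda$, and for $a=t_0$ it follows from \eqref{eq:A1b}. Hence
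\[
\int_{S_\lambda}V'\le\lambda\,|S_{\lambda/C_\tau}|\qquad\text{for }\lambda\ge\lambda_0.
\]
Divide by $\lambda$ and integrate over $(\lambda_0,\Lambda)$, where $\Lambda\coloneqq\lambda_0e^{10C_\tau/\sigma}$. We obtain $\frac{10C_\tau}{\sigma}\int_{S_\Lambda}V'\le C_\tau V(\rho)$. Thus the set $T$ of those $t\in(0,\rho)$ at which $V'$ does not exist or exceeds $\Lambda$ satisfies
\[
\int_TV'\le V(t_0)+\sigma V(\rho)/10\le\sigma V(\rho)/5.
\]
The function $v\coloneqq v_{G,z}$ is absolutely continuous with $0\le v'\le V'$, so $|v(T)|\le\sigma V(\rho)/5$. The interval $(0,v(\rho)-\eps)$ has length at least $\sigma V(\rho)/2$. It therefore contains a number $u$ with $u,u+\eps\notin v(T)$. Choose $a\le b$ in $(0,\rho)$ with $v(a)=u$ and $v(b)=u+\eps$, and let $W\coloneqq B_b(z)\setminus B_a(z)$. Since $a,b\notin T$, estimate \eqref{eq:ball} gives $P(W)\le2\Lambda$.
\end{proof}

\subsection{Components}\label{s:comp}

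Let $E$ have locally finite perimeter. We work up to $\mm$-null sets. A \emph{part} of $E$ is a set $A\subseteq E$ such that
\[
P(E,\cdot)=P(A,\cdot)+P(E\setminus A,\cdot).
\]
The inequality $\le$ always holds. It follows that a part of a part of $E$ is a part of $E$. A \emph{component} of $E$ is a minimal part of positive measure. Thus a component has no nontrivial parts, that is, it is \emph{indecomposable}.

For sets of finite perimeter, the decomposition below is due to \cite{ACMM} in $\R^n$ and to \cite{BPR,Lah} in PI spaces. We include a proof in the form we need.

\begin{lemma}\label{lem:dec}
The parts of $E$ form a $\sigma$-algebra on $E$, on which $A\mapsto P(A,\cdot)$ is countably additive. The set $E$ is the disjoint union of its at most countably many components.
\end{lemma}

\begin{proof}
Let $A,A'$ be parts. Add \eqref{eq:submod} for $A,A'$ to \eqref{eq:submod} for $E\setminus A,E\setminus A'$. This gives
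\[
\big[P(A\cup A',\cdot)+P(E\setminus(A\cup A'),\cdot)\big]+\big[P(A\cap A',\cdot)+P(E\setminus(A\cap A'),\cdot)\big]\le2P(E,\cdot).
\]
Each bracket is at least $P(E,\cdot)$. So $A\cup A'$ and $A\cap A'$ are parts, and \eqref{eq:submod} is an equality for $A,A'$. Lower semicontinuity then gives stability under increasing unions and countable additivity.

The components are the atoms of this $\sigma$-algebra. Let $E_*$ be the complement of their union in $E$, let $B$ be a ball of radius $R$, and let $0<\delta<\mm(B)/2$. Take a finite measure that is equivalent to $\mm$ and equals $\mm$ on $B$. It has no atoms among the parts contained in $E_*$. Hence $E_*$ splits into finitely many parts $E_j$ with $\mm(E_j\cap B)\le\delta$. By \eqref{eq:iso},
\[
\mm(E_*\cap B)\le\delta^{1/\alpha}\sum_j\mm(E_j\cap B)^{1-1/\alpha}\le C_B\,\delta^{1/\alpha}P(E,B).
\]
Letting $\delta\to0$ shows that $\mm(E_*)=0$.
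\end{proof}

We say that $H$ has a \emph{gap} in $B_r(x)$ if the essential infimum of $v_{H,x}'$ on $(r/2,r)$ is zero. This property passes to subsets of $H$.

\begin{lemma}\label{lem:gap}
If $H$ has locally finite perimeter and has a gap in $B_r(x)$, then $H\cap B_s(x)$ is a part of $H$ for some $s\in[r/2,r]$.
\end{lemma}

\begin{proof}
There are $s_n\to s\in[r/2,r]$ and $h_n\downarrow0$ with $\delta_n\coloneqq(v_{H,x}(s_n+h_n)-v_{H,x}(s_n))/h_n\to0$. Let $\varphi_n\coloneqq\min\{1,(\sfd_x-s_n)^+/h_n\}$. For every bounded open set $O$, \eqref{eq:leib} gives
\[
|{\bf D}(\varphi_n\chi_H)|(O)+|{\bf D}((1-\varphi_n)\chi_H)|(O)\le P(H,O)+2\delta_n.
\]
In the limit, $P(H\setminus B_s(x),O)+P(H\cap B_s(x),O)\le P(H,O)$.
\end{proof}

\section{Topological regularity of the components}

\begin{definition}[Volume-constrained minimizer]
A set $E$ of locally finite perimeter is a \emph{volume-constrained minimizer} if $P(E,S)\le P(F,S)$ whenever $S$ is compact, $\mm((E\Delta F)\setminus S)=0$ and $\mm(E\cap S)=\mm(F\cap S)$.
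\end{definition}

The class of minimizers is closed under complementation. By locality, the perimeters may be compared on any large open ball containing $S$. In this section $O$ denotes such a ball.

The main step is the following lemma, which does not involve minimality. It says that a thin set without gaps has a portion whose perimeter far exceeds the cost of cutting it out and storing its volume in a single ball.

\begin{lemma}\label{lem:key}
For every $\eta\in(0,1)$ there is $\vartheta(\eta)>0$, depending only on $\eta,\alpha,C_0$, with the following property. Let $H$ have locally finite perimeter and let $r\le R$. Suppose that $H$ has no gap in $B_r(x)$ and that
\[
\mm(H\cap B_r(x))\le\vartheta(\eta)\,\mm(B_r(x)).
\]
Then there are a finite union of annuli $U\subseteq B_r(x)\setminus B_{r/2}(x)$ as in \eqref{eq:cut}, and a ball $B=B_\rho(z)$ with $\rho\le r$, $z\in H^{(1)}$ and $B_{2\rho}(z)\subseteq U$, such that
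\begin{equation}\label{eq:key}
\mm(H\cap U)\le\eta\,\mm(B),\qquad\cut(H,U)+\frac{\mm(B)}{\rho}\le\eta\,P(H,U).
\end{equation}
In particular, $B\ne\X$ and $P(H,U)>0$.
\end{lemma}

\begin{proof}
Let $\delta\in(0,1/2)$ and an integer $k\ge2$ be given. They will be chosen at the end in terms of $\eta,\alpha,C_0$. Fix an integer $L\ge1$ such that $n\coloneqq5^L$ satisfies $n\ge k(1+2\alpha\log_2n)$. The number $\vartheta$ will be small in terms of all these parameters. For an interval $J$, let $\mu(J)\coloneqq\mm(H\cap\{\sfd_x\in J\})$, and let $\lambda J$ be the concentric interval of length $\lambda|J|$.

\smallskip
\emph{Step 1: choice of a scale.} Since there is no gap, $\mu(J)/|J|$ is bounded away from zero for $J\subseteq[r/2,r]$. As $\alpha>1$, the continuous function $J\mapsto\mu(J)/|J|^\alpha$ attains its minimum among the nondegenerate closed subintervals of $[r/2,r]$. Let $J_0$ be a minimizer, and put $\ell\coloneqq|J_0|$ and $M\coloneqq\mu(J_0)>0$. Then
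\begin{equation}\label{eq:k1}
\mu(J)\ge(|J|/\ell)^\alpha M\qquad\text{for every interval }J\subseteq J_0.
\end{equation}
Comparing $J_0$ with $[r/2,r]$ gives $M\le(2\ell/r)^\alpha\vartheta\,\mm(B_r(x))$. By \eqref{eq:doub2},
\begin{equation}\label{eq:k2}
\mm(B_t(y))\ge c\,\vartheta^{-1}(t/\ell)^\alpha M\qquad\text{if }\sfd(x,y)\le r,\quad t\le r.
\end{equation}

\emph{Step 2: many pieces of comparable volume.} Put $h\coloneqq\ell/n^2$ and divide $J_0$ into $n$ equal intervals. For each of them, say $I$, there is $j\in\{0,\dots,L-1\}$ such that $J\coloneqq5^{-j}I$ satisfies
\[
\mu(J)\le25^\alpha\mu(\tfrac15J).
\]
Otherwise the interval $5^{-L}I$, of length $h$, would have mass less than $n^{-2\alpha}M$, against \eqref{eq:k1}. The $n$ selected intervals satisfy $|\frac15J|\ge h$ and $n^{-2\alpha}M\le\mu(\frac15J)\le M$. These masses fall into at most $1+2\alpha\log_2n$ dyadic ranges. Hence there are $w\in(0,M]$ and selected intervals $J_1,\dots,J_k$, with disjoint interiors, such that
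\[
w\le\mu(\tfrac15J_i)\le\mu(J_i)\le C_1w,\qquad C_1\coloneqq2\cdot25^\alpha.
\]
Choose $a_i$ and $b_i$ in the interiors of the first and the last fifth of $J_i$, at which $v_{H,x}'$ exists and is at most $C_1w/h$. Set
\[
U_i\coloneqq\{a_i<\sfd_x<b_i\},\qquad Z_i\coloneqq H^{(1)}\cap\{\sfd_x\in\tfrac15J_i\},\qquad U\coloneqq\bigcup_iU_i,\qquad Z\coloneqq\bigcup_iZ_i.
\]
Then $B_h(y)\subseteq U_i$ for every $y\in Z_i$, and
\begin{equation}\label{eq:k3}
\mm(Z_i)\ge w,\qquad\mm(H\cap U_i)\le C_1w,\qquad\cut(H,U)\le2C_1kw/h.
\end{equation}
By \eqref{eq:k2}, we can fix $\vartheta=\vartheta(\eta,\delta,k,n,\alpha,C_0)$ so small that
\begin{equation}\label{eq:k4}
\mm(B_{\delta h}(y))\ge C_1kw/\eta\qquad\text{for every }y\in Z.
\end{equation}

\emph{Step 3: the perimeter of the pieces.} For $y\in Z$ pick $t(y)\in(0,\delta h]$ with $\mm(B_{t(y)}(y))=2C_1w$. Let $s\coloneqq\sup_{y\in Z}t(y)\le\delta h$. For $y\in Z_i$, the ball $B_s(y)$ lies in $U_i$, so $H$ fills at most half of it. By \eqref{eq:iso2},
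\[
\mm(H\cap B_s(y))\le C_0\,s\,P(H,B_s(y)).
\]
Sum over a maximal $s$-separated subset of $Z_i$, and then over $i$. We obtain
\begin{equation}\label{eq:k5}
kw\le C\,s\,P(H,U).
\end{equation}

\emph{Step 4: choice of the ball.} Pick $z\in Z$ with $t(z)>s/2$. By \eqref{eq:k4} there is $\rho\le\delta h$ such that $B\coloneqq B_\rho(z)$ has measure $C_1kw/\eta$. Then $B_{2\rho}(z)\subseteq U$, and the first inequality in \eqref{eq:key} follows from \eqref{eq:k3}. Since $\mm(B_{s/2}(z))\le2C_1w<\mm(B)$, we have $\rho>s/2$. Thus \eqref{eq:doub} gives $k/2\le C_0(2\rho/s)^\alpha$, that is, $\rho\ge c\,k^{1/\alpha}s$. By \eqref{eq:k3} and \eqref{eq:k5},
\[
\cut(H,U)+\frac{\mm(B)}{\rho}\le C\Big(\frac sh+\frac{s}{\eta\rho}\Big)P(H,U)\le C\Big(\delta+\frac{1}{\eta\,k^{1/\alpha}}\Big)P(H,U).
\]
Here $C$ is structural, so it suffices to take $\delta$ small and $k$ large.
\end{proof}

We apply the lemma first to sets containing a minimizer.

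\begin{proposition}\label{prop:gap}
There is a structural $\theta_1\in(0,1/4]$ with the following property. Let $E$ be a volume-constrained minimizer, and let $H\supseteq E$ satisfy $P(H,\cdot)\le P(E,\cdot)$. If $r\le R$ and $\mm(H\cap B_r(x))\le\theta_1\mm(B_r(x))$, then $H$ has a gap in $B_r(x)$.
\end{proposition}

\begin{proof}
Let $\eta\coloneqq1/(2\Gamma(1))$ and $\theta_1\coloneqq\min\{\vartheta(\eta),1/4\}$. Suppose that there is no gap, and take $U$ and $B=B_\rho(z)$ from Lemma \ref{lem:key}. Since $\mm(E\cap U)\le\mm(B)/2$, Lemma \ref{lem:exact} with $G=\X$ gives $W\subseteq B\subseteq U$ with $\mm(W)=\mm(E\cap U)$. Then $F\coloneqq(E\setminus U)\cup W$ is a competitor for $E$. By \eqref{eq:cut} and \eqref{eq:key},
\begin{align*}
P(F,O)&\le P(E,O)-P(E,U)+\cut(H,U)+\Gamma(1)\,\mm(B)/\rho\\
&\le P(E,O)-P(E,U)+\tfrac12P(H,U)<P(E,O),
\end{align*}
a contradiction.
\end{proof}

For a single component there is a further difficulty, since the ball $B$ might be filled by the other components. In that case we apply Proposition \ref{prop:gap} to the complement.

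\begin{proof}[Proof of Theorem \ref{thm:main}]
Throughout, $\sigma\coloneqq\theta_1/2$.

\smallskip
i) Let $\eta\coloneqq\min\{\sigma/2,1/(2\Gamma(\sigma))\}$. Let $x\in\bar A$, $r\le R$ and $r<\diam(A)/2$. We claim that
\begin{equation}\label{eq:claim}
\mm(A\cap B_r(x))>\vartheta(\eta)\,\mm(B_r(x)).
\end{equation}
Both $A\cap B_{r/2}(x)$ and $A\setminus B_r(x)$ have positive measure. As $A$ is indecomposable, Lemma \ref{lem:gap} shows that $A$ has no gap in $B_r(x)$. If \eqref{eq:claim} fails, Lemma \ref{lem:key} with $H=A$ provides $U$ and $B=B_\rho(z)$. We distinguish two cases.

Suppose that $\mm(B\setminus E)\ge\sigma\mm(B)$. Let $E'\coloneqq(E\setminus A)\cup(A\setminus U)$. Since $\mm(A\cap U)\le\sigma\mm(B)/2$, Lemma \ref{lem:exact} with $G=\X\setminus E'$ gives $W\subseteq B$ with $\mm(W\setminus E')=\mm(A\cap U)$. Thus $E'\cup W$ is a competitor for $E$. By \eqref{eq:cut} and \eqref{eq:key},
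\begin{align*}
P(E'\cup W,O)&\le P(E\setminus A,O)+P(A,O)-P(A,U)+\cut(A,U)+\Gamma(\sigma)\,\mm(B)/\rho\\
&\le P(E,O)-\tfrac12P(A,U).
\end{align*}
This contradicts minimality.

Suppose instead that $\mm(B\setminus E)<\sigma\mm(B)$. The set $H\coloneqq A\cup(\X\setminus E)$ contains the minimizer $\X\setminus E$, and
\[
P(H,\cdot)=P(E\setminus A,\cdot)\le P(\X\setminus E,\cdot),\qquad\mm(H\cap B)\le(\eta+\sigma)\,\mm(B)\le\theta_1\mm(B).
\]
By Proposition \ref{prop:gap}, $H$ has a gap in $B$, and hence so does $A$. Thus $A\cap B_s(z)$ is a part of $A$ for some $s\in[\rho/2,\rho]$. It has positive measure because $z\in A^{(1)}$. Its complement in $A$ has positive measure because $x\in\bar A$ and $\sfd(x,z)\ge2\rho$. This contradicts indecomposability, and \eqref{eq:claim} is proved.

Applying \eqref{eq:claim} with radius $r/3$ and using \eqref{eq:doub}, we obtain \eqref{eq:dens}. Points are null, so $\diam(A)>0$, and \eqref{eq:dens} gives $A^{(0)}=\X\setminus\bar A$.

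\smallskip
ii) The components are disjoint, so \eqref{eq:dens} has the following consequence:
\begin{equation}\label{eq:fin}
\text{for each $\delta>0$, a bounded set meets only finitely many components of diameter}\ge\delta.
\end{equation}
Let $x\in E^{(0)}\setminus\Int(E^{(0)})$. By i), $x$ lies in the closure of no component. On the other hand, $\mm(E\cap B_\delta(x))>0$ for all $\delta>0$. Hence every $B_\delta(x)$ meets infinitely many components. By \eqref{eq:fin}, all but finitely many of them lie in $B_{2\delta}(x)$.

\smallskip
iii) Let $\Omega$ be bounded, and let $k$ be a large structural integer to be fixed below. Put
\[
r_0\coloneqq\min\{R,\diam(\X)/3\},\qquad w_0\coloneqq\frac{\sigma}{4k}\inf_{x\in\Omega}\mm(B_{r_0}(x))>0.
\]
We claim that for $0<w\le w_0$, fewer than $2k$ components with measure in $[w,2w]$ meet $\Omega$.

Suppose that $A_1,\dots,A_{2k}$ are such components. Pick $x_i\in A_i\cap\Omega$ and $\rho_i\le r_0$ such that $B_i\coloneqq B_{\rho_i}(x_i)$ has measure $M\coloneqq4kw/\sigma$. For $k$ large, \eqref{eq:doub} gives $2w<\theta\,\mm(B_{\rho_i/2}(x_i))$. Then \eqref{eq:dens} forces $A_i\subseteq B_{\rho_i/2}(x_i)$. By \eqref{eq:iso},
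\[
M/\rho_i\le C_0(4k/\sigma)^{1-1/\alpha}P(A_i).
\]
We can therefore fix a structural $k$ such that also
\begin{equation}\label{eq:cheap}
\max\{\Gamma(\sigma),\Gamma(1/2)\}\,M/\rho_i<k\,P(A_i)\qquad\text{for every }i.
\end{equation}
Order the components so that $P(A_1)\le\dots\le P(A_{2k})$. Any $k$ of them have total measure at most $\sigma M/2$.

Assume that $\mm(B_i\setminus E)\ge\sigma M$ for some $i\le k$. Removing $A_{k+1},\dots,A_{2k}$ from $E$ saves at least $kP(A_i)$ in perimeter. Lemma \ref{lem:exact} restores their volume inside $B_i$ at a cost of at most $\Gamma(\sigma)M/\rho_i$. By \eqref{eq:cheap}, this contradicts minimality.

Hence $\mm(B_i\setminus E)<\sigma M$ for all $i\le k$. Let $A'\coloneqq A_1\cup\dots\cup A_k$ and $H\coloneqq A'\cup(\X\setminus E)$. Then
\[
P(H,\cdot)=P(E,\cdot)-P(A',\cdot),\qquad\mm(H\cap B_i)\le\theta_1M\le M/4\quad\text{for }i\le k.
\]
By Proposition \ref{prop:gap} and Lemma \ref{lem:gap}, for $i\le k$ there is a part $H_i$ of $H$ with $A_i\subseteq H_i\subseteq H\cap B_i$. Let $j\le k$ be the least index such that $H'\coloneqq H_1\cup\dots\cup H_j$ satisfies $\mm(H')\ge\mm(A')$. Then $\eps\coloneqq\mm(H')-\mm(A')\in[0,M/4]$. The set
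\[
G\coloneqq(E\setminus A')\cup H'=\X\setminus(H\setminus H')
\]
fills at least half of $B_1$. It satisfies $P(G,\cdot)\le P(H,\cdot)$, because $H'$ is a part of $H$. Lemma \ref{lem:exact} gives $W\subseteq B_1$ with $\mm(W\cap G)=\eps$. Then $G\setminus W$ is a competitor for $E$, and
\[
P(G\setminus W,O)\le P(E,O)-kP(A_1)+\Gamma(1/2)M/\rho_1<P(E,O).
\]
This contradiction proves the claim.

By \eqref{eq:fin}, only finitely many components of measure larger than $w_0$ meet $\Omega$. List all the components meeting $\Omega$ in order of nonincreasing measure. The claim gives $\mm(A_j)=O(2^{-j/(2k)})$ as $j\to\infty$. For large $j$ we have $\diam(A_j)\le R$, so $\mm(A_j)\ge c_\Omega\,\diam(A_j)^\alpha$ by \eqref{eq:dens} and \eqref{eq:doub}. Hence iii) holds with $q\coloneqq2^{-1/(3k\alpha)}$.
\end{proof}

\section{Topological regularity under the weak deformation property}

In this section and the next we take $R=1$. If $(F,B)$ is admissible, then the connected set $B$ contains a boundary point $z$ of $\Int(F^{(1)})$. Every neighbourhood of such a point $z$ meets $\X\setminus F$ in positive measure.

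\subsection{Spaces having the weak deformation property}

\begin{lemma}\label{lem:linear}
The deformation property \eqref{eq:DP} implies that
\begin{equation}\label{eq:LD}
\limsup_{\eps\to0}\frac{\kappa_{F,B}(\eps)}{\eps}<+\infty\qquad\text{for every admissible pair }(F,B).
\end{equation}
In turn, \eqref{eq:LD} implies the weak deformation property, which is global if $\inf_x\mm(B_1(x))>0$.
\end{lemma}

\begin{proof}
Take $z$ as above. Choose $\delta>0$ smaller than the radius given by \eqref{eq:DP} at $z$, with $B_{2\delta}(z)\subseteq B$, and pick $y\in\Int(F^{(1)})\cap B_\delta(z)$. The continuous function $r\mapsto\mm(B_r(y)\setminus F)$ vanishes on some interval $(0,r_1]$ and is positive at $r=\delta$. Hence \eqref{eq:DP} gives $\kappa_{F,B}(\eps)\le C\eps/r_1$ for small $\eps$. The second assertion follows from \eqref{eq:small}.
\end{proof}

For essentially non-branching spaces, the next result was derived in \cite{PR} from a Laplacian comparison theorem. We argue directly along geodesics.

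\begin{proposition}\label{prop:MCP}
A length PI space satisfying $\MCP(K,N)$ in the sense of \cite{Oht} satisfies \eqref{eq:DP} with $R=1$ and $C=C(K,N)$.
\end{proposition}

\begin{proof}
Decreasing $K$, we may assume that $K=-(N-1)\lambda^2$ with $\lambda>0$. Fix $y\in\X$ and $r<1$, and write $B_s\coloneqq B_s(y)$. By the definition of $\MCP(K,N)$, there is a measure $\pi$ on constant-speed geodesics $\gamma\colon[0,1]\to\X$ starting at $y$ such that, with $e_t(\gamma)\coloneqq\gamma_t$,
\[
(e_1)_\#\pi=\mm|_{B_r},\qquad(e_t)_\#\pi\le\beta(t)\,\mm|_{B_{tr}},\qquad\beta(t)\coloneqq\frac1t\Big(\frac{\sinh\lambda r}{\sinh t\lambda r}\Big)^{N-1}.
\]
The function $\beta$ is decreasing, $\beta(1)=1$, and $|\beta'(1)|=1+(N-1)\lambda r\coth(\lambda r)\le C(K,N)$.

Let $f\colon B_r\to[0,1]$ be locally Lipschitz. Integrating $f(\gamma_1)\le f(\gamma_t)+r\int_t^1\lip(f)(\gamma_s)\,\d s$ with respect to $\pi$ gives
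\[
\int_{B_r}f\,\d\mm\le\beta(t)\int_{B_{tr}}f\,\d\mm+(1-t)\,r\,\beta(t)\int_{B_r}\lip(f)\,\d\mm.
\]
Let $G\coloneqq\X\setminus F$, and let $f$ run through an optimal sequence for $P(G,B_r)$. We obtain
\[
\frac{\mm(G\cap B_r\setminus B_{tr})}{(1-t)r}\le\frac{\beta(t)-1}{1-t}\,\frac{\mm(G\cap B_r)}{r}+\beta(t)P(G,B_r).
\]
Now use \eqref{eq:leib} with $\varphi=\min\{1,(\sfd_y-tr)^+/((1-t)r)\}$ and let $t\uparrow1$. For every bounded open $O\supseteq\bar B_r$ we find
\[
P(G\setminus B_r,O)\le P(G,O\setminus B_r)+|\beta'(1)|\,\frac{\mm(G\cap B_r)}{r}+P(G,B_r),
\]
which is \eqref{eq:DP}.
\end{proof}

A \emph{sub-Riemannian manifold} is a connected smooth manifold without boundary, with smooth bracket-generating vector fields $X_1,\dots,X_l$. The distance between two points is the infimum of $\int|a(t)|\,\d t$ over the curves joining them with $\dot\gamma=\sum_ia_iX_i(\gamma)$. We use a calibration argument in the spirit of \cite[Lemma 4.5]{GR}. The point at which to apply it comes from Bony's invariance theorem \cite[Th\'eor\`eme 2.1]{Bon}:

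\begin{quote}
Let $S$ be relatively closed in an open set $\Omega\subseteq\R^n$, and let $Y$ be a smooth vector field on $\Omega$. Suppose that $Y(p)\cdot(p-o)=0$ whenever $p\in S$ lies on the boundary of an open Euclidean ball with centre $o$ contained in $\Omega\setminus S$. Then every integral curve of $Y$ that meets $S$ is contained in $S$.
\end{quote}

\begin{proposition}\label{prop:SR}
Every complete sub-Riemannian manifold with a smooth positive measure satisfies \eqref{eq:LD}.
\end{proposition}

\begin{proof}
Let $(F,B)$ be admissible, $G\coloneqq\X\setminus F$ and $S\coloneqq\X\setminus\Int(F^{(1)})$. Then $S$ is the support of $\mm|_G$, and we may assume $G\subseteq S$. Let $\Omega\subseteq B$ be a connected coordinate neighbourhood of a point of $B\cap\partial S$. By the Chow--Rashevskii theorem, $S\cap\Omega$ is not invariant under the flows of all the $X_i$ in $\Omega$. By Bony's theorem, there are an open Euclidean ball in $\Omega\setminus S$ with centre $o$ and a point $p\in S\cap\Omega$ on its boundary such that $X_i(p)\cdot(p-o)\ne0$ for some $i$.

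Let $o'\coloneqq(o+p)/2$ and $u\coloneqq|\cdot-o'|^2-|p-o'|^2$. Then $u(p)=0$ and $u>0$ on $S\cap\Omega\setminus\{p\}$. Choose an open neighbourhood $O\Subset\Omega$ of $p$ such that $|\nabla_Hu|\coloneqq(\sum_i(X_iu)^2)^{1/2}>0$ on $\bar O$. Define
\[
Y\coloneqq|\nabla_Hu|^{-1}\sum_i(X_iu)X_i,\qquad\Lambda\coloneqq\sup_O|\dive\,Y|<\infty,
\]
where the divergence is taken with respect to $\mm$. We have $\lip(u)\le|\nabla_Hu|=Yu$, and the integral curves of $Y$ are $1$-Lipschitz for $\sfd$.

Let $\phi\ge0$ be Lipschitz in coordinates, with compact support in $O$. Taking difference quotients along the flow of $Y$ gives $|\int f\,\dive(\phi Y)\,\d\mm|\le\int\phi\,\lip(f)\,\d\mm$ for every $f$ that is locally Lipschitz for $\sfd$. Passing to the limit along an optimal sequence for $P(G,O)$, we get
\begin{equation}\label{eq:GG}
\Big|\int_G\dive(\phi Y)\,\d\mm\Big|\le\int\phi\,\d P(G,\cdot).
\end{equation}

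Fix $t_0>0$ so small that the compact set $S\cap\bar O\cap\{u\le t_0\}$ lies in $O$. Let $\zeta\in C_c^\infty(O;[0,1])$ equal $1$ near this set. For $0<t<t_0$ and $h>0$, put
\[
D_t\coloneqq G\cap O\cap\{u<t\},\qquad\psi\coloneqq\min\{1,(t-u)^+/h\}.
\]
The level sets of $u$ in $O$ are null, so $\lip(\psi)\le-Y\psi$ a.e.\ in $O$. Moreover, $\zeta\psi=\psi$ near each point of $S\cap O$. Hence \eqref{eq:GG} with $\phi=\zeta\psi$ gives
\[
\int_{G\cap O}\lip(\psi)\,\d\mm\le\int_{G\cap O}\big(\psi\,\dive\,Y-\dive(\zeta\psi Y)\big)\,\d\mm\le\Lambda\,\mm(D_t)+\int_O\psi\,\d P(G,\cdot).
\]
Apply \eqref{eq:leib} with $\varphi=1-\psi$ and let $h\to0$. We obtain
\[
P(G\setminus D_t,O)\le P(G,O)+\Lambda\,\mm(D_t),\qquad D_t\Subset O.
\]
The function $t\mapsto\mm(D_t)$ is continuous, is positive because $p\in S$, and tends to $0$ as $t\to0$. Thus $\kappa_{F,B}(\eps)\le\Lambda\eps$ for small $\eps$.
\end{proof}

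The last class of examples uses the fact that \eqref{eq:WD} does not require a linear bound.

\begin{proposition}\label{prop:weight}
The spaces in Corollary \ref{cor:ex} {\rm c)} are length PI spaces with the global weak deformation property.
\end{proposition}

\begin{proof}
The measure $g\mm$ is comparable to $\mm$, so the space is PI. As $g$ is continuous, its perimeter is $P_g(F,\cdot)=g\,P(F,\cdot)$. Below, $\kappa$ and $I$ refer to $g\mm$, and $c,C$ depend only on $(\X,\sfd,\mm)$ and $g$. Summing \eqref{eq:iso2} over a boundedly overlapping cover by balls of radius $C\eps^{1/Q}$ gives $I_\X(\eps)\ge c\,\eps^{1-1/Q}$ for small $\eps$.

Let $(F,B)$ be admissible and let $\delta>0$ be small. Take a ball $B'\subseteq B$, centred on the boundary of $\Int(F^{(1)})$, on which $g$ oscillates by at most $\delta^Q$. Fix a curve in $B'$ from a point of $\Int(F^{(1)})$ to a point of $F^{(0)}$. Let $\eps$ be small and $r\coloneqq\eps^{1/Q}/\delta$. Along the curve, $y\mapsto(g\mm)(B_r(y)\setminus F)$ varies continuously from $0$ to at least $cr^Q>\eps$. Choose $y$ where it equals $\eps$, and put $S\coloneqq\bar B_r(y)\subseteq B'$ and $F'\coloneqq F\cup B_r(y)$.

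By Proposition \ref{prop:MCP}, $P(F',S)\le P(F,S)+C\eps/r$ and $P(B_r(y))\le Cr^{Q-1}$. Apply \eqref{eq:leib} to $\X\setminus F$ with $\varphi=\min\{1,(\sfd_y-r)^+/h\}$, let $h\to0$ and use \eqref{eq:A1}. This gives $P(F',S)\le CP(B_r(y))\le Cr^{Q-1}$. Therefore
\[
\kappa_{F,B}(\eps)\le(\min_Sg)\big(P(F',S)-P(F,S)\big)+\delta^QP(F',S)\le C\delta\,\eps^{1-1/Q}.
\]
For $\delta$ small, this is less than $I_\X(\eps)$.
\end{proof}

\subsection{Openness and density estimates}

\begin{lemma}\label{lem:exch}
Let $E$ be a volume-constrained minimizer in a length PI space. Let $G$ be a component of $\X\setminus E$, let $F\coloneqq\X\setminus G$, and let $B$ be a ball centred on the support of $P(G,\cdot)$. Then $(F,B)$ is admissible, and every bounded component $A$ of $E$ with $\bar A\cap\bar B=\varnothing$ satisfies
\[
P(A)\le\kappa_{F,B}(\mm(A)).
\]
\end{lemma}

\begin{proof}
Since $P(G,B)>0$, both $B\cap F$ and $B\setminus F$ have positive measure. The set $F^{(1)}=G^{(0)}$ is open by Theorem \ref{thm:main} applied to $\X\setminus E$. Hence $(F,B)$ is admissible.

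Let $D\subseteq B\cap G$ with $\mm(D)=\mm(A)$. The complement of $E\cup D$ is the union of $G\setminus D$ and $(\X\setminus E)\setminus G$. As $G$ is a part of $\X\setminus E$,
\[
P(E\cup D,\bar B)\le P(F\cup D,\bar B)+P(E,\bar B)-P(F,\bar B).
\]
The competitor $(E\cup D)\setminus A$ agrees with $E\cup D$ near $\bar B$ and with $E\setminus A$ near $\bar A$. Minimality on $\bar A\cup\bar B$ gives
\[
P(E,\bar B)+P(E,\bar A)\le P(E\cup D,\bar B)+P(E,\bar A)-P(A).
\]
Thus $P(A)\le P(F\cup D,\bar B)-P(F,\bar B)$, and we take the infimum over $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:WD}]
Suppose that a bounded set meets infinitely many components of $E$. By \eqref{eq:fin} and properness, there are distinct components $A_j$ shrinking to a point $x$. We may assume that they lie in $\Omega\coloneqq B_1(x)$. Then $\mm(A_j)\to0$, and $P(A_j)>0$ for large $j$ by \eqref{eq:small}.

By \eqref{eq:dens}, $x$ lies in the closure of at most $1/\theta$ components. Hence $P(E,\X\setminus\{x\})\ge P(A_j)>0$ for some $j$. By Lemma \ref{lem:dec}, some component $G$ of $\X\setminus E$ satisfies $P(G,\X\setminus\{x\})>0$. Choose a ball $B$ centred on the support of $P(G,\cdot)$ with $x\notin\bar B$. For large $j$, Lemma \ref{lem:exch} and \eqref{eq:WD} give
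\begin{equation}\label{eq:contr}
P(A_j)\le\kappa_{\X\setminus G,B}(\mm(A_j))<I_\Omega(\mm(A_j))\le P(A_j),
\end{equation}
which is absurd.

So the components of $E$ form a locally finite family, and by symmetry so do those of $\X\setminus E$. By Theorem \ref{thm:main} ii), the disjoint sets $E^{(0)}$ and $E^{(1)}$ are open. Their boundaries therefore lie in $\partial^eE$. Conversely, every point of $\partial^eE$ lies in the closure of both.
\end{proof}

\begin{remark}[Local versions]\label{rmk:local}
The proofs of Theorem \ref{thm:main} i), ii) and of Theorem \ref{thm:WD} work with any fixed $R>0$. Near a given bounded set, they use \eqref{eq:doub} and \eqref{eq:iso} only on balls in a bounded neighbourhood of that set. They therefore apply to every proper geodesic space in which, for each bounded $\Omega$, these two inequalities hold for centres in $\Omega$ with $R,\alpha,C_0$ depending on $\Omega$. The constant $\theta$ then depends on $\Omega$ too. Complete sub-Riemannian manifolds with smooth positive measures are of this kind, by the local doubling and $(1,1)$-Poincar\'e inequalities of \cite{NSW,Jer}; see \cite[Sections 9 and 11]{HK}.
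\end{remark}

In the following version of \cite[Theorem 3.9]{APPV}, only the radius depends on the minimizer.

\begin{theorem}[Boundary density estimates]\label{thm:density}
Let $E$ be a volume-constrained minimizer in a length PI space. Assume that the components of $E$ and of $\X\setminus E$ form locally finite families, as is the case under the weak deformation property. Then for every bounded set $\Omega$ there is $\bar r>0$ such that
\[
\theta\le\frac{\mm(E\cap B_r(x))}{\mm(B_r(x))}\le1-\theta,\qquad\frac1C\le\frac{r\,P(E,B_r(x))}{\mm(B_r(x))}\le C
\]
for all $x\in\Omega\cap\partial^eE$ and $r<\bar r$. The constants $\theta$ and $C$ are structural.
\end{theorem}

\begin{proof}
Let $\bar r>0$ be smaller than $1/2$, than $\diam(\X)/6$, and than the diameters of the finitely many components of $E$ and $\X\setminus E$ whose closures meet $\Omega$. The point $x$ lies in the closure of a component of $E$ and of a component of $\X\setminus E$. Hence \eqref{eq:dens} gives the volume estimates, and \eqref{eq:iso} then gives the lower perimeter estimate.

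For the upper one, use \eqref{eq:ball} to pick $s\in(r,2r)$ such that $B\coloneqq B_s(x)$ satisfies $P(B)\le\mm(B_{2r}(x))/r$. Passing to the complement if necessary, assume that $\mm(E\cap B)\le\mm(B)/2$. Lemma \ref{lem:exact} gives $W\subseteq B$ with $\mm(W)=\mm(E\cap B)$. Comparing $E$ with $(E\setminus B)\cup W$, we get $P(E,B)\le P(B)+P(W)\le C\,\mm(B_r(x))/r$.
\end{proof}

\begin{remark}[Sharpness]\label{rmk:sharp}
The space of \cite[Section 3]{PR} is a flat $2$-torus with a weight taking two positive values. It contains a dense union $U$ of disjoint discs of radii $2^{-j-2}$, whose perimeters add up to $P(U)$, such that $\X\setminus U$ is isoperimetric and has no representative with an interior point. This has three consequences.
\begin{itemize}
\item[\rm i)] In Theorem \ref{thm:main} i) one cannot add that $A^{(1)}$ is open, as any component of $\X\setminus U$ shows.
\item[\rm ii)] The components of the minimizer $U$ are the discs. So the decay in Theorem \ref{thm:main} iii) is in general no faster than geometric.
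\item[\rm iii)] Let $(F,B)$ be admissible in this space. Apply Lemma \ref{lem:exact} with $G=\X\setminus F$ and $\sigma=1/2$ to a ball of measure $4\eps$ centred at a point of $B\cap F^{(0)}$. For small $\eps$ this gives $\kappa_{F,B}(\eps)\le C\sqrt\eps<C'I_\X(\eps)$, with $C'$ independent of $(F,B)$. Hence Theorem \ref{thm:WD} is false if $I_\Omega$ is replaced by $C'I_\Omega$ in \eqref{eq:WD}.
\end{itemize}
\end{remark}

\section{Boundedness of isoperimetric sets}

It remains to control the behaviour at infinity. The density estimate bounds each component, and Lemma \ref{lem:exch} bounds their number.

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
Let $v_0\coloneqq\inf_x\mm(B_1(x))$. An unbounded component would contain the centres of infinitely many disjoint unit balls. By \eqref{eq:dens} it would have measure at least $\theta v_0$ in each of them, against $\mm(E)<\infty$. So every component is bounded.

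Now assume the global weak deformation property, and suppose that $E$ has infinitely many components $A_j$. Then $\mm(A_j)\to0$, and $P(E)>0$ by \eqref{eq:small}. Choose a component $G$ of $\X\setminus E$ with $P(G)>0$, and a ball $B$ centred on the support of $P(G,\cdot)$. By Theorem \ref{thm:WD}, $\bar A_j\cap\bar B=\varnothing$ for large $j$. We reach the contradiction \eqref{eq:contr} with $\Omega=\X$. Hence $E$ is, up to a null set, a finite union of bounded sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
A $\CD(K,N)$ space is geodesic and uniformly locally doubling. By \cite[Theorems 1.1 and 1.4]{Raj}, it supports a weak local $(1,1)$-Poincar\'e inequality and satisfies $\MCP(K,N)$, with no non-branching assumption. The regularity statement now follows from Theorem \ref{thm:WD}, Lemma \ref{lem:linear} and Propositions \ref{prop:MCP}, \ref{prop:SR} and \ref{prop:weight}, together with Remark \ref{rmk:local} in case b). Boundedness under the assumption on unit balls follows from Theorem \ref{thm:bdd}.

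Finally, let $E$ be an isoperimetric set in an unbounded $\CD(0,N)$ space. We show that the assumption on unit balls holds automatically. The doubling and Poincar\'e constants do not depend on the scale \cite{Raj}, so $\alpha$, $C_0$ and $\Gamma(1)$ can be taken independent of $R$. Then $\mm(\X)=\infty$ by \eqref{eq:rev}, and $P(E)>0$ by \eqref{eq:iso}. Given $x\in\X$, choose $\rho$ with $\mm(B_\rho(x))=2\mm(E)$. Lemma \ref{lem:exact} and the minimality of $E$ give $P(E)\le2\Gamma(1)\mm(E)/\rho$. Thus $\rho$ is bounded independently of $x$, and \eqref{eq:doub} yields $\inf_x\mm(B_1(x))>0$.
\end{proof}

\end{document}
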